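\documentclass{amsart}
\usepackage{amssymb}
\usepackage{csquotes}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bS}[1]{\boldsymbol{\Sigma}^0_{#1}}
\newcommand{\bP}[1]{\boldsymbol{\Pi}^0_{#1}}
\newcommand{\bD}[1]{\boldsymbol{\Delta}^0_{#1}}
\newcommand{\E}{\mathrel{E}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\Mod}{\operatorname{Mod}}

\title{Learning equivalence relations throughout the Borel hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E15, 68Q32, 03D80}

\begin{document}

\begin{abstract}
Rossegger, Slaman, and Steifer proved that explanatory and behaviourally correct learning by continuous learners both capture exactly the $\bS2$ equivalence relations. We extend this theorem to all error rates and to all levels of the Borel hierarchy. For every $k$ we characterize the relations for which a continuous learner can be right with frequency above $1/(k+1)$. For $k=1$ these are still the $\bS2$ relations, and the threshold $1/2$ is optimal. For $\bD\alpha$-measurable learners, the literal analogue of the theorem fails at every $\alpha\geq2$, but it holds up to a change of topology: a Borel equivalence relation is potentially $\bS{\alpha+1}$ if and only if it is potentially learnable by such a learner, either in the explanatory sense or just with positive frequency. For explanatory learning of orbit equivalence relations, Borel coset relations, and squares of Borel relations, no change of topology is needed.
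\end{abstract}

\maketitle

\section{Introduction}

An equivalence relation $E$ on a Polish space $X$ gives rise to a guessing game with infinitely many rounds:
\begin{displayquote}
A learner is given a point $x$ and a list $y_0,y_1,\dots$ containing at least one point equivalent to $x$. In round $n$ it names an index $l_n$. This guess is \emph{correct} if $x\E y_{l_n}$.
\end{displayquote}
Under the \emph{explanatory} criterion, which goes back to Gold~\cite{Gold}, the learner wins if its guesses converge to a correct index. Under Feldman's \emph{behaviourally correct} (BC) criterion~\cite{Feldman}, it wins if almost all its guesses are correct. A much more forgiving criterion comes from the work of Podnieks~\cite{Podnieks}:
\begin{displayquote}
The learner wins \emph{with frequency above $p$} if, for almost all $n$, more than $pn$ of its first $n$ guesses are correct.
\end{displayquote}

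Learning countable families of structures up to isomorphism was introduced by Fokina, K\"otzing, and San Mauro~\cite{FKS} and connected with descriptive set theory by Bazhenov, Cipriani, and San Mauro~\cite{BCS}. The game above, in which one learner must handle all lists, is due to Rossegger, Slaman, and Steifer~\cite{RSS}, whose guesses depend continuously on the input. They proved that $E$ has an $a$-computable explanatory learner exactly when it is $\Sigma^0_2(a)$. Using a dichotomy of Lecomte~\cite{Lecomte}, they also proved that the BC-learnable relations are exactly the $\bS2$ relations. Their question whether there is a complete learnable relation has since been answered negatively by Wang~\cite{Wang1,Wang2}. We return to the characterization itself and ask:
\begin{displayquote}
How much of it survives if the learner may be wrong more often, or may ask harder questions about its input?
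\end{displayquote}

Section~\ref{sec:notions} settles the first half of the question, for arbitrary equivalence relations on zero-dimensional Polish spaces. A continuous learner can succeed with frequency above $1/(k+1)$ if and only if a team of $k$ explanatory learners can succeed, if and only if $E$ has what we call a $k$-step $\bS2$ definition (Theorem~\ref{thm:levelone}). These classes form a strict hierarchy. The case $k=1$ already strengthens the BC theorem of~\cite{RSS}, and its proof does not use Lecomte's dichotomy. We also show that the BC theorem has no lightface version in general, though it has one when all classes have empty interior.

In Section~\ref{sec:complexity} the guesses are $\bD\alpha$-measurable, for any countable $\alpha$. One expects such learners to capture $\bS{\alpha+1}$. For every $\alpha\geq2$ this is false, and explanatory and BC learning differ (Proposition~\ref{prop:fail}). Our main result, Theorem~\ref{thm:main}, shows that for Borel relations both failures disappear after a change of topology:
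\begin{displayquote}
A Borel equivalence relation is potentially $\bS{\alpha+1}$ if and only if, in some finer Polish topology, a $\bD\alpha$-measurable learner learns it in the explanatory sense, or in the BC sense, or merely with frequency above some $p>0$.
\end{displayquote}
This also corrects the description of Borel learnability in~\cite[Section~2.4]{RSS}. We then keep the topology fixed and characterize the $\bS{\alpha+1}$ relations, and their lightface counterparts, by the learnability of certain products. In Section~\ref{sec:case} we show that the expected characterization is literally true for Borel coset relations and, with the explanatory criterion, for orbit equivalence relations. We do not obtain a description of all relations learnable at a level $\alpha\geq2$ in a fixed topology.

Several of our ideas have precedents. Teams are due to Smith~\cite{Smith}, and for the identification of computable functions the correspondence between teams and the frequencies $1/k$ is due to Pitt~\cite{Pitt}. Our $k$-step definitions resemble the recursive condition by which Charikar, Pabbaraju, and Tewari~\cite{CPT} characterize list identification of countable families of languages. Section~\ref{sec:notions} uses the locking sequences of Blum and Blum~\cite{BB} and, as in~\cite{RSS}, treats countably many exceptional classes separately. The later sections rest on Kleene's recursion theorem, Wadge's lemma, a theorem of Louveau, and Vaught transforms. Our reference for descriptive set theory is~\cite{Kechris}.

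Throughout, $1\leq\alpha<\omega_1$ and $1\le k<\omega$. Spaces are nonempty, separable, and metrizable. Equivalence relations are not assumed to be definable unless we say so. References to~\cite{RSS} are to the arXiv version.

\section{Notions of learnability}\label{sec:notions}

\subsection{Learners and success criteria}

\begin{definition}
An \emph{$\alpha$-learner} on $X$ is a sequence $L=(l_n)_{n\in\omega}$ of functions $l_n\colon X\times X^\omega\to\omega$ whose fibres are $\bD\alpha$. Given an equivalence relation $E$ on $X$, an index $i$ is \emph{correct} for $(x,\vec y)$ if $x\E y_i$, and $(x,\vec y)$ is an \emph{instance} if it has a correct index.
\begin{enumerate}
\item $L$ \emph{learns} $E$ if on every instance $l_n(x,\vec y)$ converges to a correct index.
\item $L$ \emph{BC-learns} $E$ if on every instance $l_n(x,\vec y)$ is correct for almost all $n$.
\item $L$ learns $E$ \emph{with frequency above $p$} if on every instance, for almost all $n$, more than $pn$ of $l_0(x,\vec y),\dots,l_{n-1}(x,\vec y)$ are correct. It learns $E$ \emph{with positive frequency} if this holds for some $p>0$.
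\item A \emph{team} $L^1,\dots,L^k$ learns $E$ if on every instance some $L^j$ converges to a correct index.
\end{enumerate}
We call $E$ \emph{$\alpha$-learnable}, \emph{$\alpha$-BC-learnable}, and so on, if there are $\alpha$-learners with the corresponding property. It is \emph{Borel learnable} if it is $\alpha$-learnable for some $\alpha$.
\end{definition}

The $1$-learners are the continuous learners of~\cite{RSS}. They are constant on connected spaces, so at level $1$ it is natural to work with zero-dimensional spaces.

Clearly (1) implies (2), and (2) implies (3) for every $p<1$. If the members of a successful team of size $k$ take turns, the resulting learner succeeds with frequency above $1/(k+1)$. It matters that $p$ does not depend on the instance. Otherwise one could ignore the input and guess each index $i$ with density $2^{-i-1}$.

\begin{definition}
A \emph{$k$-step $\bS{\alpha+1}$ definition} of $E$ consists of $\bS{\alpha+1}$ relations $T_j\subseteq X^{j+1}$, for $1\leq j\leq k$, with the following properties, where $T_0=X$.
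\begin{enumerate}
\item[(a)] If $j<k$, $T_j(x,y_1,\dots,y_j)$ holds, and none of $y_1,\dots,y_j$ is equivalent to $x$, then $T_{j+1}(x,y_1,\dots,y_j,y)$ holds for every $y\in[x]_E$.
\item[(b)] If $T_k(x,y_1,\dots,y_k)$ holds, then some $y_j$ is equivalent to $x$.
\end{enumerate}
\end{definition}

For $k=1$ the two conditions say that $T_1=E$. So a relation has a $1$-step $\bS{\alpha+1}$ definition exactly when it is $\bS{\alpha+1}$.

\begin{lemma}\label{lem:upper}
Suppose that $\alpha\geq2$ or $X$ is zero-dimensional. If $E$ has a $k$-step $\bS{\alpha+1}$ definition, then a team of $k$ $\alpha$-learners learns $E$. In particular, if $E$ is $\bS{\alpha+1}$, then it is $\alpha$-learnable.
\end{lemma}

\begin{proof}
Write $T_j=\bigcup_m\bigcap_n F_{j,m,n}$, where the $F_{j,m,n}$ are $\bD\alpha$ and decrease with $n$. Enumerate $\omega\times\omega$ as $(i_t,m_t)_{t\in\omega}$. By recursion on $j$, let $l^j_n(x,\vec y)=i_t$ for the least $t\leq n$ such that
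\[
(x,y_{l^1_n},\dots,y_{l^{j-1}_n},y_{i_t})\in F_{j,m_t,n},
\]
and let it be $0$ if there is no such $t$. Each guess is determined by finitely many $\bD\alpha$ conditions.

Fix an instance. Suppose that the first $j-1$ learners converge to incorrect indices $a_1,\dots,a_{j-1}$ and that $T_{j-1}(x,y_{a_1},\dots,y_{a_{j-1}})$ holds. By (a) there is a least $t$ for which $(x,y_{a_1},\dots,y_{a_{j-1}},y_{i_t})\in\bigcap_nF_{j,m_t,n}$. The $j$th learner converges to $a_j=i_t$, and $T_j(x,y_{a_1},\dots,y_{a_j})$ holds. By induction and (b), some learner converges to a correct index.
\end{proof}

\subsection{Continuous learners}

\begin{theorem}\label{thm:levelone}
For an equivalence relation $E$ on a zero-dimensional Polish space $X$, the following are equivalent.
\begin{enumerate}
\item $E$ has a $k$-step $\bS2$ definition.
\item A team of $k$ continuous learners learns $E$.
\item A continuous learner learns $E$ with frequency above $1/(k+1)$.
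\end{enumerate}
In particular, $E$ is $\bS2$ if and only if a continuous learner learns it with frequency above $1/2$.
\end{theorem}

We have already seen that (1)$\Rightarrow$(2)$\Rightarrow$(3). For the next two lemmas, fix a learner $L$ as in (3). Call an index $i$ \emph{heavy at stage $n$} on an input if more than $n/(k+1)$ of the first $n$ guesses of $L$ equal $i$. This is a clopen condition on the input.

\begin{lemma}\label{lem:lock}
Let $K\subseteq X$ be nonempty and closed, and let $D$ be a countable dense subset of $K$. There are $\bS2$ relations $T_j\subseteq X\times K^j$, for $1\leq j\leq k$, such that
\begin{enumerate}
\item[(i)] condition \textup{(a)} holds for $y\in[x]_E\cap K$ whenever $[x]_E\cap D=\emptyset$;
\item[(ii)] condition \textup{(b)} holds whenever $[x]_E\cap K\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y_1,\dots,y_j\in K$, let $T_j(x,y_1,\dots,y_j)$ hold if there are $s_1,\dots,s_j\in D^{<\omega}$ and $N\in\omega$ with the following property. For every $\vec z\in K^\omega$ extending the concatenation
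\[
\sigma=y_1\,s_1\,y_2\,s_2\cdots y_j\,s_j,
\]
the $j$ displayed positions of $y_1,\dots,y_j$ are heavy on $(x,\vec z)$ at every stage $n\geq N$. For fixed $s_1,\dots,s_j,N$ this is an intersection of clopen conditions on $(x,y_1,\dots,y_j)$. Hence $T_j$ is $\bS2$.

For (ii), let $\sigma$ witness $T_k(x,y_1,\dots,y_k)$, and extend it to some $\vec z\in K^\omega$ containing a point of $[x]_E$. Then $(x,\vec z)$ is an instance. If no $y_j$ were equivalent to $x$, then $k$ incorrect indices would be heavy at all large stages $n$. This would leave fewer than $n/(k+1)$ correct guesses, a contradiction.

For (i), let $\sigma$ witness $T_j(x,y_1,\dots,y_j)$, with $\sigma$ empty if $j=0$. Suppose that no $y_i$ is equivalent to $x$, and let $y\in[x]_E\cap K$. For each $t\in D^\omega$, the only correct index for $(x,\sigma\,y\,t)$ is $|\sigma|$. So $D^\omega$ is the union over $N\in\omega$ of the sets
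\[
\{t\in D^\omega : |\sigma|\text{ is heavy on }(x,\sigma\,y\,t)\text{ at all stages }n\geq N\}.
\]
These sets are closed in the product of the discrete topologies on $D$. By the Baire category theorem, one of them contains all extensions of some $s\in D^{<\omega}$. Since $D^\omega$ is dense in $K^\omega$ and $L$ is continuous, $|\sigma|$ is heavy at the same stages on $(x,\sigma\,y\,s\,t)$ for every $t\in K^\omega$. The positions of $y_1,\dots,y_j$ remain heavy by the choice of $\sigma$. Thus $\sigma\,y\,s$ witnesses $T_{j+1}(x,y_1,\dots,y_j,y)$.
\end{proof}

\begin{lemma}\label{lem:classone}
Every $E$-class is $\bS2$.
\end{lemma}

\begin{proof}
Let $C=[x]_E$, and let $U$ be the union of all open sets $V$ for which $C\cap V$ is $\bS2$. Countably many of them cover $U$, so $C\cap U$ is $\bS2$. Put $K=X\setminus U$. It remains to show that $C\cap K$ is $\bS2$, and we may assume that it is nonempty.

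The set $K\setminus C$ is dense in $K$. Otherwise some open $V$ would satisfy $\emptyset\neq V\cap K\subseteq C$. Then $C\cap V=(C\cap U\cap V)\cup(V\cap K)$ would be $\bS2$, giving $V\subseteq U$.

We can therefore apply Lemma~\ref{lem:lock} with $D\subseteq K\setminus C$. Let $j$ be largest such that $T_j(x,y_1,\dots,y_j)$ holds for some $y_1,\dots,y_j\in K\setminus C$, allowing $j=0$, and fix such points. By (ii) we have $j<k$. Then
\[
C\cap K=\{y\in K: T_{j+1}(x,y_1,\dots,y_j,y)\}.
\]
The inclusion from left to right follows from (i), and the other from the maximality of $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levelone}]
Assume (3), and apply Lemma~\ref{lem:lock} with $K=X$ and any countable dense $D$. Let $R$ be the union of the sets $C\times C$, where $C$ ranges over the countably many classes that meet $D$. By Lemma~\ref{lem:classone}, $R$ is a $\bS2$ subset of $E$. Define
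\[
T'_j(x,y_1,\dots,y_j)\iff T_j(x,y_1,\dots,y_j)\ \lor\ (\exists i\leq j)\,R(x,y_i).
\]
These relations satisfy (b). Under the hypotheses of (a) the second disjunct fails, so $T_j(x,y_1,\dots,y_j)$ holds. Let $y\in[x]_E$. If $[x]_E$ meets $D$, then $R(x,y)$ holds. If not, then $T_{j+1}(x,y_1,\dots,y_j,y)$ holds by (i). So (a) is satisfied as well.
\end{proof}

To see that the thresholds are sharp, take any function $g\colon2^\omega\to\{0,\dots,k\}$ and define a relation on $2^\omega\times\{0,\dots,k\}$ by
\[
(w,i)\mathrel{E_g}(w',i')\iff w=w'\land\bigl(i=i'\lor i,i'\leq g(w)\bigr).
\]

\begin{proposition}\label{prop:strict}
For every $g$, a team of $k+1$ continuous learners learns $E_g$. There is a Borel $g$ such that no continuous learner learns $E_g$ with frequency above $1/(k+1)$.
\end{proposition}

\begin{proof}
Let $w$ be the first coordinate of $x$. For $i\leq k$, the $i$th member of the team guesses at stage $n$ the least $r\leq n$ such that $y_r=(w',i)$ with $w'\res n=w\res n$, or $0$ if there is none. It converges to the first occurrence of $(w,i)$, if there is one. So the team succeeds.

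Choose $\bS2$ sets $U_1,\dots,U_k\subseteq2^\omega\times2^\omega$ such that every $k$-tuple of $\bS2$ subsets of $2^\omega$ has the form $((U_1)_w,\dots,(U_k)_w)$. Let $j(w)\leq k$ be the largest $j$ such that $(w,w)\in U_1\cap\dots\cap U_j$, allowing $j=0$. Put $g(w)=k-j(w)$.

Suppose that $T_1,\dots,T_k$ is a $k$-step $\bS2$ definition of $E_g$. Let
\[
S_j=\{w:T_j((w,0),(w,k),(w,k-1),\dots,(w,k-j+1))\}.
\]
Pick $w$ with $(U_j)_w=S_j$ for all $1\le j\le k$, and now let $j=j(w)$. Then $w\in S_j$, and none of $(w,k),\dots,(w,k-j+1)$ is equivalent to $(w,0)$. By (b), $j<k$. But $(w,k-j)$ is equivalent to $(w,0)$, so (a) gives $w\in S_{j+1}$. This contradicts the definition of $j(w)$. Now apply Theorem~\ref{thm:levelone}.
\end{proof}

Taking $k=1$ and a non-Borel $g$, we see that being right half of the time asymptotically does not even force $E$ to be Borel.

\subsection{Effective BC-learnability}

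Let $a\in2^\omega$ and $\alpha<\omega_1^a$. An $\alpha$-learner on Cantor or Baire space is \emph{$a$-computable} if the relation $l_n(x,\vec y)=i$ is $\Delta^0_\alpha(a)$ in $(n,i,x,\vec y)$. The example in (2) below adapts Jockusch's observation that left cuts are semirecursive~\cite{Jockusch}.

\begin{proposition}\label{prop:effective}\leavevmode
\begin{enumerate}
\item Suppose that an $a$-computable $1$-learner learns a relation $E$ on $2^\omega$ with frequency above $1/2$, and that all $E$-classes have empty interior. Then $E$ is $\Sigma^0_2(a)$.
\item A single computable $1$-learner BC-learns continuum many equivalence relations on $2^\omega$. Hence, for every $a$, some computably BC-learnable relation is not $\Sigma^0_2(a)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Use the notion of heaviness for $k=1$. Let $R(x,y)$ say that there are a nonempty basic open $V\subseteq(2^\omega)^\omega$ and an $N$ such that $0$ is heavy on $(x,y\,\vec z)$ for all $\vec z\in V$ and at all stages $n\geq N$. This relation is $\Sigma^0_2(a)$.

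If $R(x,y)$ holds, choose $\vec z\in V$ with some entry equal to $x$. Then a majority of the guesses is eventually correct, and a majority equals $0$, so $x\E y$. Conversely, let $x\E y$. By Lemma~\ref{lem:classone} the class of $x$ is meager. So for comeager many $\vec z$, the only correct index for $(x,y\,\vec z)$ is $0$. The Baire category theorem now gives $R(x,y)$.

(2) Fix a computable enumeration $(q_r)$ of $\mathbb Q$, and give each point extending $0^r1$ the \emph{value} $q_r$. For $t\in\mathbb R$, let $x\approx_t y$ if $x=y$ or both have values below $t$. These relations are pairwise distinct.

At stage $n$, guess the least $i\leq n$ with $y_i\res n=x\res n$. If there is none, consider those $i\leq n$ for which $y_i\res n$ contains a $1$, and guess one of least value. If there is none of these either, guess $0$.

If $x$ occurs in the list, the guesses converge to its first occurrence. On any other instance of $\approx_t$, both $x$ and some $y_i$ have values below $t$. For large $n$, the guessed entry then has either the value of $x$ or a value at most that of $y_i$, and so it is correct.
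\end{proof}

\section{Complexity of learnability}\label{sec:complexity}

\subsection{Borel learnability}

From level $2$ on, a learner can test points for equality. This alone destroys the characterization.

\begin{proposition}\label{prop:fail}\leavevmode
\begin{enumerate}
\item There are $2$-learnable equivalence relations that are Borel of arbitrarily high rank, and others that are not Borel.
\item For every $\alpha$, there is a Borel equivalence relation that is $2$-BC-learnable but not $\alpha$-learnable.
\end{enumerate}
\end{proposition}

\begin{proof}
Both learners below guess $0$ when none of their instructions applies. Each guess depends on finitely many closed conditions, so they are $2$-learners.

(1) Consider $E_g$ for an arbitrary $g\colon2^\omega\to\{0,1\}$. At stage $n$, guess the least $i\leq n$ with $y_i=x$. Failing that, guess the least $i\leq n$ such that $y_i$ and $x$ have the same first coordinate. On an instance in which $x$ is not listed, only one point can be equivalent to $x$, and the learner finds it. So $E_g$ is $2$-learnable. It is Borel if $g$ is, and $g^{-1}(1)$ is a continuous preimage of it.

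(2) Let $U\subseteq2^\omega\times(2^\omega\times\omega)$ be universal for the $\bS{\alpha+1}$ subsets of $2^\omega\times\omega$. Let $h(w)$ be the least $j$ with $(w,w,j)\in U$, or $0$ if there is none. Let $E$ be the Borel equivalence relation on $2^\omega\times\omega$ whose nonsingleton classes are the sets
\[
C_w=\{(w,j): j=0\text{ or }j>h(w)\}.
\]
Given $x=(w,j)$, look at those of $y_0,\dots,y_n$ that have first coordinate $w$. Guess the first one equal to $x$. Failing that, guess the first one equal to $(w,0)$. Failing that, guess one with largest second coordinate. On an instance in which $x$ is not listed, $x\in C_w$ and the list meets $C_w$, so the guessed entries eventually lie in $C_w$. Thus $E$ is $2$-BC-learnable.

Suppose that an $\alpha$-learner learns $E$. On the instance with $x=(w,0)$ and $y_i=(w,i+1)$, it converges to some $i(w)$ with $i(w)+1>h(w)$. The graph of $w\mapsto i(w)+1$ is $\bS{\alpha+1}$, so it equals $U_e$ for some $e$. Then $h(e)=i(e)+1$, a contradiction.
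\end{proof}

It is stated in~\cite[Section~2.4]{RSS} that the Borel learnable relations are exactly the potentially $\bS2$ ones. This needs correction. By Lemma~\ref{lem:upper} every Borel equivalence relation is Borel learnable, and not all of them are potentially $\bS2$~\cite{HKL}. The argument given there makes the learner continuous by refining a topology. However, a refinement of the topology of $X\times X^\omega$ need not come from a refinement of the topology of $X$. The next subsection gives the statement that holds instead.

\subsection{Potential learnability}

An equivalence relation on a Polish space $X$ has a property \emph{potentially} if it has that property for some finer Polish topology on $X$. Such a topology has the same Borel sets.

\begin{theorem}\label{thm:main}
For a Borel equivalence relation $E$ on a Polish space and $1\leq\alpha<\omega_1$, the following are equivalent.
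\begin{enumerate}
\item $E$ is potentially $\bS{\alpha+1}$.
\item $E$ is potentially $\alpha$-learnable.
\item $E$ is potentially $\alpha$-BC-learnable.
\item $E$ is potentially $\alpha$-learnable with positive frequency.
\end{enumerate}
\end{theorem}

By Proposition~\ref{prop:fail}, for $\alpha\geq2$ neither the word ``potentially'' nor the hypothesis that $E$ is Borel can be dropped.

A set is \emph{$\bP\xi$-hard} if every $\bP\xi$ subset of a zero-dimensional Polish space is a continuous preimage of it. We use two known results.

\begin{theorem}[Wadge; see {\cite[22.10 and 24.20]{Kechris}} and \cite{LSR}]\label{thm:wadge}
Let $2\leq\xi<\omega_1$. A Borel subset of a Polish space is either $\bS\xi$ or $\bP\xi$-hard.
\end{theorem}

\begin{theorem}[Louveau \cite{Louveau}]\label{thm:louveau}
Let $X$ and $Y$ be Polish, and let $B\subseteq X\times Y$ be a Borel set all of whose sections $B_x$ are $\bS\xi$. Then there is a finer Polish topology on $X$ for which $B$ is $\bS\xi$ in $X\times Y$.
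\end{theorem}

Locking sequences are of no direct use against discontinuous learners. We replace them by a form of the recursion theorem, which produces lists whose correct entries are determined by the learner's behaviour on that same list.

\begin{lemma}\label{lem:fix}
Let $P\subseteq Y$ be $\bP\xi$-hard, let $Z$ be a zero-dimensional Polish space, and let $Q_i\subseteq Z\times Y^\omega$ be $\bP\xi$ for $i\in\omega$. There is a continuous $\varphi\colon Z\to Y^\omega$ such that, for all $z$ and $i$,
\[
\varphi(z)_i\in P\iff(z,\varphi(z))\in Q_i.
\]
\end{lemma}

\begin{proof}
Let $W=Z\times2^\omega\times\omega$, and let $U\subseteq2^\omega\times W$ be universal for the $\bP\xi$ subsets of $W$. By hardness there is a continuous $h\colon W\to Y$ with
\[
h(z,e,i)\in P\iff(z,e,i)\in U_e.
\]
Put $H(z,e)=(h(z,e,i))_{i\in\omega}$. The set $\{(z,e,i):(z,H(z,e))\in Q_i\}$ is $\bP\xi$, so it equals $U_{e_0}$ for some $e_0$. Take $\varphi(z)=H(z,e_0)$.
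\end{proof}

Given $k$, divide the indices into the \emph{blocks} $\{km+j:m\in\omega\}$, for $j<k$. A block is \emph{light at stage $n$} on an input if at most $n/k$ of the learner's first $n$ guesses belong to it. At every stage some block is light.

\begin{lemma}\label{lem:class}
If an equivalence relation on a Polish space is $\alpha$-learnable with positive frequency, then each of its Borel classes is $\bS{\alpha+1}$.
\end{lemma}

\begin{proof}
Choose $k$ so that the learner succeeds with frequency above $1/k$, and let $C=[x]_E$ be Borel. Let $j_n(\vec y)$ be the least $j$ such that block $j$ is light at stage $n$ on $(x,\vec y)$. The fibres of $j_n$ are $\bD\alpha$. Therefore, for $j<k$ and $m\in\omega$, the set
\[
Q_{km+j}=\{\vec y:(\exists^\infty n)\,j_n(\vec y)=j\ \land\ (\forall n\geq m)\,j_n(\vec y)\geq j\}
\]
is $\bP{\alpha+1}$.

Suppose that $C$ is not $\bS{\alpha+1}$. By Theorem~\ref{thm:wadge} and Lemma~\ref{lem:fix}, with $Z$ a single point, there is a list $\vec y$ such that $y_i\in C$ if and only if $\vec y\in Q_i$. Let $j=\liminf_n j_n(\vec y)$. The correct indices for $(x,\vec y)$ then form a nonempty subset of block $j$. This block is light at infinitely many stages $n$, and at those stages at most $n/k$ guesses have been correct. This contradicts the choice of $k$.
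\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (1)$\Rightarrow$(2), refine a topology witnessing (1) to a zero-dimensional Polish topology and apply Lemma~\ref{lem:upper}. The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are immediate.

Suppose that $\tau$ witnesses (4). By Lemma~\ref{lem:class}, every section of the Borel set $E$ is $\bS{\alpha+1}$ in $\tau$. Theorem~\ref{thm:louveau} gives a Polish topology $\tau'\supseteq\tau$ such that $E$ is $\bS{\alpha+1}$ in $(X,\tau')\times(X,\tau)$. Hence $E$ is $\bS{\alpha+1}$ in $(X,\tau')^2$.
\end{proof}

\subsection{Learnability of products}

We now keep the topology fixed. In a product of equivalence relations, two pairs are equivalent if they are equivalent in both coordinates.

\begin{theorem}\label{thm:square}
Let $E$ be a Borel equivalence relation on a Polish space $X$, where $\alpha\geq2$ or $X$ is zero-dimensional. Then $E$ is $\bS{\alpha+1}$ if and only if $E\times E$ is $\alpha$-learnable.
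\end{theorem}

\begin{proof}
One direction follows from Lemma~\ref{lem:upper}. For the other, suppose that an $\alpha$-learner $L$ learns $E\times E$ and that $E$ is not $\bS{\alpha+1}$. To pairs $(x,y),(x',y')\in X^2$ associate the input consisting of the point $(x,x')$ and the list
\[
(y,x'),\ (x,y'),\ (x,y'),\ \dots
\]
Convergence of $L$ to $0$ and convergence of $L$ to a positive index are both $\bS{\alpha+1}$ conditions on the two pairs. By Theorem~\ref{thm:wadge}, $E\subseteq X^2$ is $\bP{\alpha+1}$-hard. So Lemma~\ref{lem:fix} provides pairs for which
\begin{align*}
x\E y&\iff L\text{ does not converge to }0,\\
x'\E y'&\iff L\text{ does not converge to a positive index}.
\end{align*}
At least one of the right-hand sides holds, so the input is an instance and $L$ converges. By the two equivalences, its limit is incorrect, a contradiction.
\end{proof}

With a different second factor we can drop the hypothesis that $E$ is Borel, allow errors, and keep track of oracles. Fix a $\bP\alpha$ set $P\subseteq\omega^\omega$ that is $\bP\alpha$-hard. Let $F_\alpha$ be the equivalence relation whose two classes are $P$ and its complement. When an oracle $a$ with $\alpha<\omega_1^a$ is given, we take $P$ to be a $\Pi^0_\alpha(a)$ set to which all $\Pi^0_\alpha(a)$ sets reduce by $a$-computable maps.

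\begin{theorem}\label{thm:product}
For any equivalence relation $E$ on a zero-dimensional Polish space $X$, the following are equivalent.
\begin{enumerate}
\item $E$ is $\bS{\alpha+1}$.
\item $E\times F_\alpha$ is $\alpha$-learnable.
\item $E\times F_\alpha$ is $\alpha$-BC-learnable.
\item $E\times F_\alpha$ is $\alpha$-learnable with frequency above $1/2$.
\end{enumerate}
If $X$ is Cantor or Baire space and $\alpha<\omega_1^a$, the same holds with $\Sigma^0_{\alpha+1}(a)$ in \textup{(1)} and $a$-computable learners in \textup{(2)--(4)}.
\end{theorem}

\begin{proof}
Since $F_\alpha$ is $\bS{\alpha+1}$, Lemma~\ref{lem:upper} leaves only (4)$\Rightarrow$(1) to be proved. Fix $d\in P$. For $x,y\in X$ and $\vec e\in(\omega^\omega)^\omega$, run the learner on the point $(x,d)$ and the list
\[
(y,d),\ (x,e_0),\ (x,e_1),\ \dots
\]
Let $Q_m$ be the set of $(x,y,\vec e)$ such that, for every $n\geq m$, more than half of the first $n$ guesses are $0$. This set is $\bP\alpha$. Take $\varphi\colon X^2\to(\omega^\omega)^\omega$ from Lemma~\ref{lem:fix}, and consider the run with $\vec e=\varphi(x,y)$. In this run, the index $m+1$ is correct exactly when $(x,y,\varphi(x,y))\in Q_m$. We claim that
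\[
x\E y\iff(\exists m)\ (x,y,\varphi(x,y))\in Q_m.
\]
If the right-hand side holds, the input is an instance. Eventually a majority of the guesses is correct and a majority is $0$, so $x\E y$. If the right-hand side fails, no positive index is correct. Were $x\E y$, the only correct index would be $0$, and the right-hand side would hold by (4). This proves the claim, and hence (1).

In the lightface case, the sets $F_{1,m,n}$ in Lemma~\ref{lem:upper} can be chosen uniformly $\Delta^0_\alpha(a)$, which makes that learner $a$-computable. For the converse, choose $d$ to be $a$-computable; such a point exists because the whole space reduces to $P$. The sets $Q_m$ are then uniformly $\Pi^0_\alpha(a)$. In the proof of Lemma~\ref{lem:fix}, use codes $e\in\omega$ and a universal $\Pi^0_\alpha(a)$ set. This makes $h$ and $\varphi$ $a$-computable, so the displayed definition of $E$ is $\Sigma^0_{\alpha+1}(a)$.
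\end{proof}

\section{Case study}\label{sec:case}

The counterexamples of Proposition~\ref{prop:fail} are very inhomogeneous. We finish by showing that group symmetry restores the characterization in the given topology.

\subsection{Coset relations}

\begin{theorem}\label{thm:coset}
Let $H$ be a Borel subgroup of a Polish group $G$, where $\alpha\geq2$ or $G$ is zero-dimensional. Let $x\E y$ if $x^{-1}y\in H$. Then $E$ is $\bS{\alpha+1}$ if and only if it is $\alpha$-learnable, if and only if it is $\alpha$-learnable with positive frequency.
\end{theorem}

\begin{proof}
If $E$ is $\alpha$-learnable with positive frequency, then the class $H$ is $\bS{\alpha+1}$ by Lemma~\ref{lem:class}. So $E$, a continuous preimage of $H$, is $\bS{\alpha+1}$ too. Lemma~\ref{lem:upper} gives the rest.
\end{proof}

For example, $E_0^\omega$ is the coset relation of a $\bP3$-complete subgroup of $2^{\omega\times\omega}$. It is therefore $3$-learnable, but no $2$-learner learns it with positive frequency.

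\subsection{Orbit equivalence relations}

Write $\exists^*g$ for ``for nonmeager many $g$''. If $G$ is Polish and $S\subseteq Z\times G$ is $\bS\xi$, then $\{z:\exists^*g\,(z,g)\in S\}$ is $\bS\xi$~\cite[22.22]{Kechris}. For a space $Z$ that is not Polish, this follows by passing to its completion.

\begin{theorem}\label{thm:orbit}
Let a Polish group $G$ act continuously on a space $X$, and let $E$ be the orbit equivalence relation.
\begin{enumerate}
\item Suppose that $\alpha\geq2$ or $X$ is zero-dimensional. Then $E$ is $\alpha$-learnable if and only if it is $\bS{\alpha+1}$.
\item If $E$ is $\alpha$-learnable with positive frequency, then it is $\bS{\alpha+2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let an $\alpha$-learner learn $E$. Let $S_0$ be the set of triples $(x,u,v)$ such that it converges to $0$ on the point $x$ and the list $u,v,v,\dots$. Let $S_1$ be the set of triples on which it converges to a positive index. Both sets are $\bS{\alpha+1}$, so it suffices to show that
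\[
x\E y\iff\exists^*(g,h)\,(x,gy,hx)\in S_0\ \lor\ \exists^*(g,h)\,(x,gx,hy)\in S_1.
\]
Each input on the right is an instance, and the learner converges to a translate of $y$. So the right-hand side implies $x\E y$.

Conversely, let $y=cx$ with $c\in G$. The two sets $A_i=\{(g,h):(x,gx,hx)\in S_i\}$ cover $G^2$, so one of them is nonmeager. If $A_0$ is nonmeager, then so is $\{(g,h):(gc,h)\in A_0\}$, which gives the first disjunct. If $A_1$ is nonmeager, we get the second in the same way. The other direction of (1) is Lemma~\ref{lem:upper}.

(2) Choose $k$ so that the learner succeeds with frequency above $1/k$. For $\vec u\in X^k$, consider the list that has $u_j$ at every index in block $j$. Let $S_j$ be the $\bP{\alpha+1}$ set of those $(x,\vec u)$ for which block $j$ is light at infinitely many stages. For $\vec g\in G^k$, define $\vec u^{\,j}(x,y,\vec g)$ by $u_j=g_jx$ and $u_i=g_iy$ for $i\neq j$. We claim that
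\[
x\E y\iff(\exists j<k)\ \exists^*\vec g\ \ (x,\vec u^{\,j}(x,y,\vec g))\in S_j.
\]
If $x$ and $y$ are inequivalent, the correct indices for the list given by $\vec u^{\,j}$ are exactly those in block $j$. This block is then light only finitely often, so the right-hand side fails.

If $y=cx$, use that the sets $S_j$ cover $X\times X^k$. For some $j$, the set of $\vec g$ with $(x,g_0x,\dots,g_{k-1}x)\in S_j$ is nonmeager. Multiplying each coordinate $i\neq j$ on the right by $c^{-1}$ gives the right-hand side. The claim shows that $E$ is $\bS{\alpha+2}$.
\end{proof}

Part (1) does not extend to BC-learning.

\begin{proposition}
There is a continuous action of $S_\infty$ on a zero-dimensional Polish space whose orbit equivalence relation is $2$-BC-learnable but not $2$-learnable.
\end{proposition}

\begin{proof}
Let $B\subseteq2^\omega$ be $\bS3$ but not $\bP3$, and write it as a disjoint union of $\bP2$ sets $B_r$, $r\in\omega$. Choose continuous maps $s_r\colon2^\omega\to2^\omega$ such that $s_r(w)$ has infinitely many ones exactly when $w\in B_r$. Let $K_w\subseteq\omega\times2^\omega$ consist of all points $(r,s_r(w))$ and all their truncations $(r,(s_r(w)\res n)0^\omega)$. If $w\notin B$, every point of $K_w$ is isolated. If $w\in B_r$, then $(r,s_r(w))$ is its only non-isolated point.

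Let $X$ be the set of pairs $(w,b)$ such that $b$ is an injective sequence whose range is a dense subset of $K_w$. This is a $G_\delta$ subset of $2^\omega\times(\omega\times2^\omega)^\omega$, and $S_\infty$ acts on it by permuting $b$. There is one orbit over each $w\notin B$. Over each $w\in B$ there are two, according to whether $b$ lists the non-isolated point.

Let $X_1$ and $X_0$ be the sets of points over $B$ that do and do not list it. These sets are disjoint and $\bS3$. A search as in Lemma~\ref{lem:upper} gives $\bD2$-measurable functions $\gamma_n\colon X\to\{0,1\}$ that converge to $i$ on $X_i$. At stage $n$, guess the least $i\leq n$ such that $y_i$ lies over the same $w$ as $x$ and $\gamma_n(y_i)=\gamma_n(x)$. Failing that, guess the least $i\leq n$ with $y_i$ over $w$, or $0$ if there is none. On an instance with $w\in B$, this converges to the least correct index. If $w\notin B$, every entry over $w$ is correct. So the relation is $2$-BC-learnable.

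Let $b(w)$ list, for all $r$, the point $(r,0^\omega)$ and the truncations of $(r,s_r(w))$ just after each $1$. Let $b'(w)$ list, for all $r$, the point $(r,s_r(w))$ and its truncations just before each $1$. By dovetailing, both sequences can be chosen injective and continuous in $w$. The points $(w,b(w))$ and $(w,b'(w))$ of $X$ lie in the same orbit exactly when $w\notin B$. Hence the relation is not $\bS3$, and by Theorem~\ref{thm:orbit} it is not $2$-learnable.
\end{proof}

\subsection{Model theory}

Let $\phi$ be an $L_{\omega_1\omega}$ sentence in a countable relational vocabulary, and give the set $\Mod(\phi)$ of its models with universe $\omega$ the subspace topology. This space is zero-dimensional, and the isomorphism relation $\cong_\phi$ is induced by a continuous action of $S_\infty$. Hjorth and Kechris~\cite{HK} proved that $\cong_\phi$ is potentially $\bS2$ if and only if it is essentially countable. The following replaces the corollary on Borel learnability in~\cite[Section~4.3]{RSS}.

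\begin{corollary}\leavevmode
\begin{enumerate}
\item For every $\alpha$, the relation $\cong_\phi$ is $\alpha$-learnable if and only if it is $\bS{\alpha+1}$ in $\Mod(\phi)^2$.
\item It is Borel learnable if and only if it is Borel learnable with positive frequency, if and only if it is Borel.
\item It is essentially countable if and only if, for some finer Polish topology on $\Mod(\phi)$, a continuous learner learns it with positive frequency.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (2) follow from Theorem~\ref{thm:orbit}. Either condition in (3) implies that $\cong_\phi$ is Borel; for the second condition this follows from (2). So (3) follows from Theorem~\ref{thm:main} and the theorem of Hjorth and Kechris.
\end{proof}

\end{document}
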